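\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\bbf}[2]{\langle #1,#2\rangle}

\title[Effective cones and the maximum principle]{A short proof of the
Lefschetz theorem for the effective cone on Hyperkähler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

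\begin{document}

\begin{abstract}
We give a short proof of Baltes' theorem comparing the effective cone of a
Hyperkähler variety with that of a smooth complete intersection of ample
divisors. Verbitsky's vanishing theorem and the cohomological arguments built
on it are replaced by the maximum principle for the norm of one section. An
example shows that the hypothesis on birational models cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

By the Lefschetz hyperplane theorem, a smooth complex projective variety $X$
and a smooth complete intersection $Y\subset X$ of ample divisors have the same
divisor classes once $\dim Y\ge 3$: restriction gives isomorphisms
\begin{equation}\label{eq:lefschetz}
  \Pic(X)\cong\Pic(Y),\qquad N^1(X)_\RR\cong N^1(Y)_\RR,
\end{equation}
and $Y$ is connected, see \cite[Section 7.1]{Laz}.

Positivity of these classes is a more delicate matter. Hassett--Lin--Wang
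\cite{HLW} found ample divisors whose nef cone is larger than that of the
ambient variety, and Ottem's hypersurfaces in products of projective spaces
\cite{Ott} show the same behaviour for the effective cone. For Hyperkähler
varieties, however, Baltes obtained the following positive answer, which is the
main result of \cite{Bal}.

\begin{theorem}[Baltes]\label{thm:main}
Let $Y$ be a smooth complete intersection of $c$ ample divisors in a
Hyperkähler variety $X$ of dimension $2n\ge4$, where $c<n$. If every smooth
$K$-trivial birational model of $X$ is isomorphic to $X$ in codimension $c+1$,
then restriction is a bijection
\[
  \Eff(X)\cong\Eff(Y).
\]
\end{theorem}

The terms have the meaning in which they are used in the proofs of \cite{Bal}.
Thus $\Eff$ is the closed cone spanned by effective divisors, that is, the
pseudo-effective cone. A model $f\colon X\dashrightarrow X'$ is
\emph{isomorphic to $X$ in codimension $c+1$} if $f$ restricts to an
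isomorphism $U\cong U'$ of open sets whose complements have codimension at
least $c+2$.

Baltes lifts sections from $Y$ to $X$. His tool is Verbitsky's vanishing theorem
\cite{Ver07}, which is proved through Kodaira--Nakano identities for the
quaternionic Dolbeault complex. He applies it to a Koszul resolution of the
ideal of $Y$, after moving the cohomology groups to a birational model by means
of local cohomology. For the other inclusion he uses the divisorial Zariski
decomposition and treats movable and exceptional divisors separately, the
latter by a second vanishing argument.

None of these steps is needed, because sections do not have to be lifted. If a
line bundle is big on a subvariety, its curvature is semipositive along the
subvariety at a point where the norm of a section is maximal. If the subvariety
has dimension greater than $n$, its tangent space there contains a quaternionic
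line. The trace of the harmonic curvature form on any such line is a positive
multiple of the degree of the bundle, so the degree is nonnegative.

In Section~\ref{sec:facts} we recall two standard theorems about $X$ alone:
the existence of Hyperkähler metrics and the description of the dual of
$\Eff(X)$. Both also underlie the original proof. In Section~\ref{sec:proof}
we prove Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is not part
of the proof, shows that the hypothesis on birational models is needed even for
$c=1$. The further results of \cite{Bal} on projectivized bundles are not
treated here.

The ingredients are known; what is offered here is their combination.
Lemma~\ref{lem:trace} expresses the $SU(2)$-decomposition of harmonic
two-forms, see Fujiki \cite{Fuj}, and is also an input to the vanishing theorem
\cite[Section 1.4]{Ver07}. Verbitsky used the corresponding symmetrization of
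positive forms in \cite[Section 7]{Ver01}. Testing curvature at the maximum of
a section is a classical argument of Bochner type, cf.\ \cite{KW}.
Lemma~\ref{lem:restrict} is an elementary case of a theorem of Lau
\cite[Theorem 1.3]{Lau}. We include proofs of both lemmas.

\section{Facts on Hyperkähler varieties}\label{sec:facts}

This section fixes notation and collects the background.

\begin{definition}
A smooth complex projective variety $X$ is \emph{Hyperkähler} if it is simply
connected and $H^0(X,\Omega_X^2)=\CC\sigma$ for a symplectic form $\sigma$.
\end{definition}

Write $\dim X=2n$. The Beauville--Bogomolov--Fujiki form $\bbf{-}{-}$ on
$H^2(X,\RR)$ is positive on Kähler classes and satisfies Fujiki's relation
\cite{Bea,Fuj}
\begin{equation}\label{eq:fujiki}
  \int_X\beta^{2n}=c_X\bbf{\beta}{\beta}^n
\end{equation}
for a constant $c_X>0$. A birational map $X\dashrightarrow X'$ of Hyperkähler
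varieties is an isomorphism in codimension one, so a line bundle $D$ on $X$
determines a line bundle $D'$ on $X'$. We write line bundles additively.

\begin{theorem}[{Huybrechts \cite[Corollary 4.6]{Huy}; see also Boucksom
\cite[Proposition 4.4]{Bou}}]\label{thm:dual}
A line bundle $D$ on a Hyperkähler variety $X$ is pseudo-effective if and only
if $\bbf{D'}{\kappa}\ge0$ for every birational map $X\dashrightarrow X'$ to a
Hyperkähler variety and every Kähler class $\kappa$ on $X'$.
\end{theorem}

This is the duality between the pseudo-effective cone and the closure of the
birational Kähler cone. The references allow compact Kähler models $X'$, but
these are Moishezon and hence projective.

\begin{theorem}[Yau \cite{Yau}; see Beauville \cite{Bea}]\label{thm:yau}
Let $X$ be a Hyperkähler variety with complex structure $I$, and let $\kappa$
be a Kähler class. There are a Riemannian metric $g$ and complex structures $J$
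and $K=IJ=-JI$ such that $g$ is Kähler for each of $I,J,K$, and the forms
\[
  \omega_I=g(I\cdot,\cdot),\qquad \omega_J=g(J\cdot,\cdot),\qquad
  \omega_K=g(K\cdot,\cdot)
\]
satisfy $[\omega_I]=\kappa$ and $H^0(X,\Omega^2_X)=\CC(\omega_J+i\omega_K)$.
\end{theorem}

With this metric, pairing with $\kappa$ can be computed from a single tangent
vector.

\begin{lemma}\label{lem:trace}
Let $\theta$ be a $g$-harmonic real $(1,1)$-form on $X$. Then every real
tangent vector $v$, at every point of $X$, satisfies
\[
  \theta(v,Iv)+\theta(Jv,IJv)=\lambda\, g(v,v),\qquad\text{where}\quad
  \lambda=\frac{2\bbf{[\theta]}{\kappa}}{\bbf{\kappa}{\kappa}}.
\]
\end{lemma}

\begin{proof}
Put $\eta(u,v)=\theta(Ju,v)+\theta(u,Jv)$. The operation $\theta\mapsto\eta$
multiplies forms of $J$-type $(p,q)$ by $i(p-q)$. As $g$ is Kähler for $J$, the
Laplacian preserves $J$-types, so $\eta$ is harmonic. From
$\theta(Iu,Iv)=\theta(u,v)$ and $IJ=-JI$ we get $\eta(Iu,Iv)=-\eta(u,v)$, so
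$\eta$ has $I$-type $(2,0)+(0,2)$. Harmonic $(2,0)$-forms are holomorphic.
Hence $\eta=a\omega_J+\lambda\omega_K$ for real constants $a,\lambda$, and
evaluating on $(v,Kv)$ gives the identity.

To find $\lambda$, sum the identity over a real orthonormal basis
$e_1,\dots,e_{4n}$. Since the $Je_j$ also form such a basis, we obtain
$\sum_j\theta(e_j,Ie_j)=2n\lambda$, that is,
$\theta\wedge\omega_I^{2n-1}=\frac{\lambda}{2}\omega_I^{2n}$. Now integrate,
using \eqref{eq:fujiki} and its derivative
$\int_X[\theta]\kappa^{2n-1}
=c_X\bbf{\kappa}{\kappa}^{n-1}\bbf{[\theta]}{\kappa}$.
\end{proof}

\section{Effective cone of subvarieties}\label{sec:proof}

The main step is the following proposition. We allow singular subvarieties
because it will be applied to strict transforms of $Y$.

\begin{proposition}\label{prop:key}
Let $X$ be a Hyperkähler variety of dimension $2n$, and let $Z\subset X$ be an
irreducible subvariety of dimension greater than $n$, with normalization
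$\nu\colon\tilde Z\to Z$. If $D\in\Pic(X)$ and $\nu^*D$ is big, then
$\bbf{D}{\kappa}\ge0$ for every Kähler class $\kappa$ on $X$.
\end{proposition}

\begin{proof}
Take $g,J$ as in Theorem~\ref{thm:yau}, and let $\theta$ be the harmonic
representative of $c_1(D)$. By the $\partial\bar\partial$-lemma, $\theta$ is
the Chern form of a smooth Hermitian metric on $D$.

Choose an effective Cartier divisor $F$ on $\tilde Z$ containing
$\nu^{-1}(\Sing Z)$. As $\nu^*D$ is big, some multiple $k\nu^*D$ with $k>0$ has
a nonzero section $s$ vanishing on $F$ (Kodaira's lemma,
\cite[Proposition 2.2.6]{Laz}). The continuous function $|s|$ attains a
positive maximum on $\tilde Z$, necessarily at a point $z\notin F$. Near $z$,
the map $\nu$ identifies $\tilde Z$ with a complex submanifold of $X$, on which
\[
  k\,\nu^*\theta=-\frac{i}{2\pi}\partial\bar\partial\log|s|^2 .
\]
The right-hand side is semipositive at the maximum $z$. Thus
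$\theta(v,Iv)\ge0$ for all $v$ in the real tangent space $W=T_{\nu(z)}Z$.

The subspaces $W$ and $JW$ of $T_{\nu(z)}X\cong\RR^{4n}$ both have real
dimension greater than $2n$, so they share a vector $v\neq0$. Then both $v$ and
$Jv$ lie in $W$, and Lemma~\ref{lem:trace} gives $\bbf{D}{\kappa}\ge0$.
\end{proof}

For the other inclusion no Hyperkähler geometry is required. It is enough to
take the leading term of a section along $Y$.

\begin{lemma}\label{lem:restrict}
Let $Y=H_1\cap\dots\cap H_c$ be a smooth connected complete intersection of
ample divisors in a smooth projective variety $X$. Then
$\Eff(X)|_Y\subset\Eff(Y)$.
\end{lemma}

\begin{proof}
Let $\iI$ be the ideal sheaf of $Y$, and let $s\ne0$ be a section of a line
bundle $D$. By Krull's intersection theorem there is a largest $m\ge0$ with
$s\in H^0(X,\iI^m(D))$. Then $s$ induces a nonzero section of
\[
  (\iI^m/\iI^{m+1})(D)=\Sym^m\Bigl(\bigoplus_j\oO_Y(-H_j)\Bigr)(D)
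  =\bigoplus_{a_1+\dots+a_c=m}\oO_Y\Bigl(D-\sum_j a_jH_j\Bigr).
\]
So $(D-\sum a_jH_j)|_Y$ is effective for some $a_j\ge0$, and therefore
$D|_Y\in\Eff(Y)$. The claim follows by linearity and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\dim Y=2n-c>n\ge2$, so \eqref{eq:lefschetz} applies, and
Lemma~\ref{lem:restrict} gives $\Eff(X)|_Y\subset\Eff(Y)$. The cone $\Eff(Y)$
is the closed cone spanned by big line bundles. It therefore remains to show
that any $D\in\Pic(X)$ with $D|_Y$ big is pseudo-effective.

Let $f\colon X\dashrightarrow X'$ be a birational map to a Hyperkähler variety.
By hypothesis it restricts to an isomorphism $U\cong U'$ of open sets whose
complements have dimension at most $2n-c-2=\dim Y-2$. In particular $Y$ meets
$U$. Let $Z\subset X'$ be the closure of $f(Y\cap U)$ and let
$\nu\colon\tilde Z\to Z$ be its normalization. Since $Y\cap U$ is smooth, it is
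identified with the open set $\nu^{-1}(Z\cap U')$ of $\tilde Z$. Since $\nu$ is
finite, the complement of this set has codimension at least two. Sections of a
line bundle on a normal variety extend across such a subset, so for all $k$
\[
  H^0(Y,kD)\subset H^0(Y\cap U,kD)=H^0(\tilde Z,k\nu^*D').
\]
Hence $\nu^*D'$ is big. By Proposition~\ref{prop:key} we have
$\bbf{D'}{\kappa}\ge0$ for every Kähler class $\kappa$ on $X'$. As $f$ was
arbitrary, $D$ is pseudo-effective by Theorem~\ref{thm:dual}.
\end{proof}

\begin{remark}
The last paragraph does not use that $Y$ is a complete intersection. Under the
same hypothesis on birational models, it shows for \emph{every} smooth
irreducible $Y\subset X$ of codimension $c<n$ that $D$ is pseudo-effective
whenever $D|_Y$ is: apply it to $kD+A$ with $A$ ample and let $k\to\infty$. In
\cite[Section 3]{Bal} the passage to other birational models relies on the
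Koszul complex and is carried out for complete intersections only.
\end{remark}

\section{An example with a Mukai flop}\label{sec:example}

The abstract of \cite{Bal} announces the equality of effective cones for every
smooth ample divisor, without mentioning birational models. In this section we
show that the hypothesis of Theorem~\ref{thm:main} has to be kept, and that the
bound $c+2$ on the codimension of the complements cannot in general be lowered
to $c+1$. We use a construction going back to Mukai \cite{Muk}; for the facts
recalled next see \cite[Section 5]{Rie} and \cite[Section 1.3]{AH}.

\begin{example}\label{ex:flop}
Let $\pi\colon S\to\PP^2$ be a K3 double plane of Picard rank one, and let
$X=S^{[2]}$. The fibres of $\pi$ form a plane $P\subset X$. The Mukai flop $X'$
of $P$ is a Hyperkähler fourfold with a fibration
$\psi\colon X'\to(\PP^2)^\vee$ over the space of lines $\ell\subset\PP^2$. The
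graph of the flop is the blow-up $\mu\colon\tilde X\to X$ of $P$. This blow-up
and its exceptional divisor are
\[
  \tilde X=\{(\xi,\ell)\mid \xi\subset\pi^{-1}(\ell)\},\qquad
  E=\{(\pi^{-1}(p),\ell)\mid p\in\ell\},
\]
and $\psi$ induces the projection $\varphi\colon(\xi,\ell)\mapsto\ell$. Let
$D\in\Pic(X)$ correspond to $D'=\psi^*\oO(1)$. As $D'$ is not big, neither is
$D$.
\end{example}

\begin{proposition}
In Example~\ref{ex:flop}, let $Y\subset X$ be a general member of a very ample
linear system. Then $D|_Y$ is big, and consequently $\Eff(X)|_Y\ne\Eff(Y)$.
\end{proposition}

\begin{proof}
Put $M=\varphi^*\oO(1)$. The bundles $\mu^*D$ and $M$ agree outside $E$. On a
fibre of $E\to P$ the degrees of $\mu^*D$, $M$, $E$ are $0$, $1$, $-1$. Hence
$\mu^*D=M+E$.

The divisor $Y$ meets $P$ transversally in a smooth plane curve $C$, and
$\tilde Y=\mu^{-1}(Y)$ is the blow-up of $Y$ along $C$. From now on we restrict
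all classes to the threefold $\tilde Y$. There $M$ is nef, $M^3=0$, and
$M^2\cdot E=\deg C>0$, since the last number counts the points of $C$ on a
general line. Write $E=A-B$ with $A,B$ ample. For $m\gg0$ we have
\[
  (mM+A)^3-3(mM+A)^2\cdot B=3m^2\deg C+O(m)>0 .
\]
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, a difference $N_1-N_2$ of nef
divisors on a threefold is big if $N_1^3>3N_1^2\cdot N_2$. Thus $mM+E$ is big,
and so is $m\mu^*D=(mM+E)+(m-1)E$. Therefore $D|_Y$ lies in the interior of
$\Eff(Y)$, whereas $D$ does not lie in the interior of $\Eff(X)$. By
\eqref{eq:lefschetz} the two cones differ.
\end{proof}

\end{document}
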